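# Prescribing the wandering domains of all compositions of entire functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fagella, Godillon and Jarque found two entire functions in class $\mathcal B$ that have no wandering domains although their composition does. We determine exactly which sets of words in finitely many transcendental entire functions can be the set of compositions with wandering domains. We also prescribe, for all words at once, the number of grand orbits of wandering domains, provided these numbers are even and satisfy two necessary identities. The compositions have no other Fatou components. Our maps are translates of one real function of order $1/2$ in class $\mathcal B$ whose singular values escape to infinity uniformly. In particular, such a function can have a wandering domain, which answers a question of Mihaljević-Brandt and Rempe-Gillen.

## 1. Introduction

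Let $f$ be a transcendental entire function. Its *Fatou set* $\mathcal F(f)$ is the largest open set on which the iterates of $f$ form a normal family, and its *Julia set* is $\mathcal J(f)=\mathbb C\setminus\mathcal F(f)$. A component of $\mathcal F(f)$ is a *wandering domain* if its forward images lie in pairwise distinct components. It is *oscillating* if the orbits in it are unbounded but do not tend to infinity. Two components belong to the same *grand orbit* if they have forward images in a common component.

The existence of wandering domains depends on the *singular set* $S(f)$, the closure of the set of critical and asymptotic values. Sullivan's theorem [Sul85] extends to maps with finite singular set, which therefore have no wandering domains [EL92, GK86]. The transcendental entire maps with bounded singular set form the *Eremenko–Lyubich class* $\mathcal B$. For these maps, every point whose orbit tends to infinity lies in the Julia set [EL92, Theorem 1]. Wandering domains with bounded orbits were recently excluded in [PRW26] and [DPU26], following Ye's new proof of Sullivan's theorem [Ye26]. Thus all wandering domains in class $\mathcal B$ oscillate.

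The first example in class $\mathcal B$ is due to Bishop [Bis15]. Fagella, Godillon and Jarque counted its wandering domains and adapted it to compositions, complementing a result of Singh [Sin03].

**Theorem 1.1** ([FGJ15, Theorems A and B]). *Bishop's function has exactly two grand orbits of wandering domains. Moreover, there are $f,g\in\mathcal B$ without wandering domains such that $f\circ g$ has two grand orbits of wandering domains.*

Martí-Pete and Shishikura [MS20] later obtained wandering domains for functions in $\mathcal B$ of order $1/2$, the least possible order. They also obtained functions of finite order with any prescribed number of grand orbits. In all these examples the wandering domains contain critical values. Fagella, Jarque and Lazebnik [FJL19] constructed a function in $\mathcal B$ that is univalent along a wandering orbit. Lazebnik [Laz21] constructed one with a wandering domain for which each singular value escapes to infinity. His theorem asserts no uniformity, and as far as we know the following question has remained open. A negative answer is stated as a conjecture in [FGJ15].

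**Question 1.2** ([MR13, Question 1.1]). *Can $f\in\mathcal B$ have a wandering domain if $\inf_{s\in S(f)}|f^n(s)|\to\infty$?*

Mihaljević-Brandt and Rempe-Gillen showed that the answer is negative under additional geometric hypotheses. They also excluded wandering domains for all real $f\in\mathcal B$ with real singular values that satisfy the *sector condition*: $|xf'(x)/f(x)|\le C\log|f(x)|$ for real $x$ with $|x|$ and $|f(x)|$ large [MR13, Theorems 1.2 and 1.3]. Our first result answers Question 1.2 affirmatively and shows that the sector condition cannot be omitted.

**Theorem A.** *For every $q\in\{1,2,\dots,\infty\}$ there is a real function $f\in\mathcal B$ of order $1/2$ with $S(f)\subset\mathbb R$ and*
$$f^n(x)\ge 2^n\qquad(x\in\mathbb R,\ n\ge1),$$
*whose Fatou set consists of exactly $2q$ grand orbits of oscillating wandering domains.*

Our second goal is to describe all compositions at once. Given transcendental entire functions $f_0,\dots,f_{d-1}$ and a non-empty word $\mathbf u=a_0\dots a_{k-1}$ in the alphabet $\mathcal A=\{0,\dots,d-1\}$, write $|\mathbf u|=k$ and
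$$f_{\mathbf u}=f_{a_{k-1}}\circ\dots\circ f_{a_0}.$$
The number $N(\mathbf u)$ of grand orbits of wandering domains of $f_{\mathbf u}$ always satisfies
$$N(\mathbf{uv})=N(\mathbf{vu}),\qquad N(\mathbf u^r)=rN(\mathbf u)\quad(r\ge1).\tag{1.1}$$
The first identity comes from a theorem of Bergweiler and Wang [BW98]; see Remark 5.3. For even values there is no other restriction.

**Theorem B.** *Let $d\ge1$, and let $N$ be any function from the non-empty words in $\mathcal A$ to $\{0,2,4,\dots,\infty\}$ that satisfies (1.1). There is a real function $f\in\mathcal B$ of order $1/2$ such that, with $f_a=f+a$, the following hold for every word $\mathbf u$.*

**(a)** *The Fatou set of $f_{\mathbf u}$ consists of exactly $N(\mathbf u)$ grand orbits of oscillating wandering domains. In particular, $\mathcal J(f_{\mathbf u})=\mathbb C$ if $N(\mathbf u)=0$.*

**(b)** *The map $f_{\mathbf u}$ is univalent on each of its Fatou components.*

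**(c)** *We have $f_{\mathbf u}\in\mathcal B$, $S(f_{\mathbf u})\subset\mathbb R$, and $f_{\mathbf u}^n\ge2^n$ on $\mathbb R$ for all $n\geq 1$.*

For example, one can take $g=f+1$ in Theorem 1.1, with $\mathcal J(f)=\mathcal J(g)=\mathbb C$ and with $\mathcal F(f\circ g)$ equal to exactly two grand orbits of wandering domains. One can equally have wandering domains for both $f$ and $g$ while $\mathcal J(f\circ g)=\mathbb C$. Taking $N$ with values in $\{0,\infty\}$ gives a complete characterization.

**Corollary 1.3.** *Let $\mathcal X$ be a set of non-empty words in $\mathcal A$. The following are equivalent.*

**(i)** *There are transcendental entire functions $f_0,\dots,f_{d-1}$ such that $f_{\mathbf u}$ has a wandering domain precisely when $\mathbf u\in\mathcal X$.*

**(ii)** *The set $\mathcal X$ is invariant under cyclic permutations, and $\mathbf u\in\mathcal X\iff\mathbf u^r\in\mathcal X$ for all $\mathbf u$ and all $r\ge1$.*

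Evenness in Theorem B is forced by (c). We do not address odd values for non-real maps.

Several ideas are taken from earlier work. The wandering orbits follow Bishop's scheme [Bis15]: they travel along the real axis and are then sent back by a special region. The parameters are chosen by a fixed point theorem, as in [MS20] and [BL19]. Many critical values lie near the wandering orbit but outside it, as in [FJL19]. The use of hyperbolic expansion to exclude Fatou components comes from [MR13] and was applied to Bishop's example in [FGJ15].

The new ingredient is the shape of the return regions. They contain large hyperbolic discs of the upper half-plane whose centres have small argument, and all the associated critical values are real. Consequently the singular orbits are controlled under all compositions simultaneously.

Section 2 collects the tools. In Section 3 we build a family of functions and choose its parameters. Theorem A is proved in Section 4 and Theorem B in Section 5.

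## 2. Preliminaries

We write $\mathbb H$ for the upper half-plane and $\mathbb D$ for the unit disc. The hyperbolic density and distance of a domain $\Omega$, with curvature $-1$, are $\rho_\Omega$ and $\operatorname{dist}_\Omega$. We put $\nu(z)=\log\log|z|$.

### 2.1. Quasiconformal maps

Call a quasiconformal map of $\mathbb C$ *normalized* if it fixes $0$ and $1$ and commutes with complex conjugation. Such a map preserves $\mathbb H$.

We use the measurable Riemann mapping theorem in the following form [Ahl06, AIM09]. A non-constant $K$-quasiregular map of $\mathbb C$ that commutes with conjugation equals $f\circ\phi$, where $f$ is real entire and $\phi$ is normalized and $K$-quasiconformal. If the Beltrami coefficients converge almost everywhere, with $K$ fixed, then the maps $\phi$ converge locally uniformly.

**Lemma 2.1.** *For each $K$ there is a constant $C$ with the following properties.*

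**(a)** *If $\phi$ is normalized and $K$-quasiconformal, and $|z|\ge|z'|>0$, then*
$$C^{-1}|z/z'|^{1/K}\le|\phi(z)/\phi(z')|\le C|z/z'|^K.$$

**(b)** *For such $\phi$ and $z\in\mathbb H$, we have $C^{-1}(\arg z)^K\le\arg\phi(z)\le C(\arg z)^{1/K}$.*

**(c)** *If $\Phi:\Omega\to\Omega'$ is a $K$-quasiconformal homeomorphism of simply connected hyperbolic domains, then*
$$\operatorname{dist}_{\Omega'}(\Phi(z),\Phi(z'))\ge K^{-1}\operatorname{dist}_\Omega(z,z')-C.$$

These facts are standard. Part (a) is quasisymmetry. Part (b) is the Hölder continuity at $1$ of $z\mapsto\phi(rz)/\phi(r)$ and its inverse, for $r>0$. Part (c) follows from Mori's theorem.

### 2.2. Real maps with real singular values

In this subsection $f$ is a real function satisfying
$$f\in\mathcal B,\qquad S(f)\subset\mathbb R,\qquad f(x)\ge\max\{2,2x\}\quad(x\in\mathbb R),\tag{2.1}$$
and $f_a=f+a$. Since $S(F_1\circ F_2)\subset S(F_1)\cup\overline{F_1(S(F_2))}$, statement (c) of Theorem B holds. By [EL92, Theorem 1], we have $\mathbb R\subset\mathcal J(f_{\mathbf u})$ for every $\mathbf u$.

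A *face* is a component of $f^{-1}(\mathbb C\setminus\mathbb R)$. Each face lies in $\mathbb H$ or in $-\mathbb H$, and is mapped conformally onto one of these half-planes. Fix a closed discrete set of *vertices* in $f^{-1}(\mathbb R)$ that contains all critical points. The components of the rest of $f^{-1}(\mathbb R)$ are the *edges*. An edge is either contained in $\mathbb R$ or disjoint from it.

For $z$ in a face $\Delta$, put
$$E(z)=\frac{|f'(z)|\,|\operatorname{Im}z|}{|\operatorname{Im}f(z)|}=\frac{\rho_\Delta(z)}{\rho_{\pm\mathbb H}(z)}\ge1.$$
Given a sequence of letters $\mathbf a=(a_k)_{k\ge0}$, the *$\mathbf a$-orbit* of $x_0$ is defined by $x_{k+1}=f(x_k)+a_k$. We call it *stable* if it avoids $\mathbb R$ and $\sum_k\log E(x_k)<\infty$. The periodic sequence generated by a word $\mathbf u$ is denoted by $\mathbf u^\infty$.

**Lemma 2.2.**

**(a)** *Suppose that the $\mathbf a$-orbit of $x_0$ is stable, with $\sum_k\log E(x_k)\le\varepsilon$. Then the $\mathbf a$-orbits of all points in the open hyperbolic disc about $x_0$ of radius $-\frac12\log(1-e^{-\varepsilon})$ avoid $\mathbb R$. This radius is positive and at least $\frac12\log(1/\varepsilon)$.*

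**(b)** *A point lies in $\mathcal F(f_{\mathbf u})$ if and only if its $\mathbf u^\infty$-orbit is stable. The orbits of two points of one Fatou component lie in the same face at every time. In particular, $f_{\mathbf u}$ is univalent on each Fatou component.*

*Proof.* (a) The inverse branch of $f_{a_{k-1}}\circ\dots\circ f_{a_0}$ taking $x_k$ to $x_0$ is a univalent map between half-planes. After Möbius changes of coordinate it becomes $\theta:\mathbb D\to\mathbb D$ with $\theta(0)=0$ and $|\theta'(0)|\ge e^{-\varepsilon}$.

Suppose that $\theta$ omits a point at hyperbolic distance $\varrho$ from $0$. After a rotation, this point is $-r$ with $r>0$. Koebe's one-quarter theorem, applied to $\theta/(1-\theta)^2$, gives
$$e^{-\varepsilon}\le\frac{4r}{(1+r)^2}=1-e^{-2\varrho}.$$
So the stated disc lies in the image of each of these inverse branches.

(b) A stable orbit starts in the Fatou set, by (a) and Montel's theorem. Conversely, let $U$ be a Fatou component and $x_0\in U$. An orbit that meets $\mathbb R$ escapes, so every image of $U$ along $\mathbf u^\infty$ avoids $\mathbb R$. Each image therefore lies in a single face. The Schwarz–Pick lemma bounds $\prod_{j<k}E(x_j)$ by $\rho_U(x_0)|\operatorname{Im}x_0|$ for all $k$. ∎

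**Lemma 2.3.** *Let $e$ be a non-real edge of a face $\Delta$, and let $\omega$ be its harmonic measure in $\Delta$ from $z$. Then $E(z)\ge1/\cos(\pi\omega/2)$.*

*Proof.* We may assume $\Delta\subset\mathbb H$. Let $\Omega\subset\mathbb H$ be the union of $e$ and its two adjacent faces. After composition with a real Möbius map, $f$ takes $\Omega$ conformally onto $\mathbb C\setminus(-\infty,0]$, and takes $\Delta$ onto $\mathbb H$. If $z$ is sent to $re^{i\alpha}$, then $\omega=1-\alpha/\pi$ and
$$E(z)\ge\frac{\rho_\Delta(z)}{\rho_\Omega(z)}=\frac{2r\cos(\alpha/2)}{r\sin\alpha}=\frac1{\cos(\pi\omega/2)}.\qquad∎$$

## 3. The example

### 3.1. The prototype map

For $n\ge3$ define
$$A_n=2^{4^{n!}},\qquad B_n=2^{2^{n!}}A_n+1,\qquad\Lambda_n=\log\frac{B_n}{A_n},\qquad\lambda_n=\log\log A_n,\qquad n^+=n!.$$
Since $\lambda_n\sim n!\log4$, we have, as $n\to\infty$,
$$\frac{\lambda_{n+1}}{\lambda_n}\to\infty,\qquad\Lambda_n\asymp\sqrt{\log A_n}=e^{\lambda_n/2},\qquad\log B_n=o(\lambda_{n^+}),\qquad\lambda_{n^+}=o(\sqrt{A_n}).\tag{3.1}$$

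The construction depends on a number $p\ge3$, a large integer $n_0\ge p+1$, a set $I$ of integers $n\ge n_0$, and a parameter
$$\mathbf w=(w_n)_{n\in I}\in W=\prod_{n\in I}W_n,$$
where
$$W_n=\{w:\ p+1\le\operatorname{Re}w\le n_0,\ \ e^{-\sqrt{A_n}}\le\operatorname{Im}w\le B_n^{-3}\}.$$

*Constants.* The positive constants $C$ and $c$, and those implicit in $O(\cdot)$ and $\asymp$, never depend on $n$, $n_0$, $I$ or $\mathbf w$. In Sections 3.1 and 3.2 they are absolute. In Section 3.3 we fix an absolute value of $p$, after which the constants may depend on $d$. The integer $n_0$ is chosen last, large in terms of these constants.

We attach triangles to a strip. Put
$$H(s)=\frac\pi2+\sum_{n\in I}\operatorname{dist}\big(s,\mathbb R\setminus[\log A_n,\log B_n]\big),\qquad\Sigma=\{s+iy:0<y<H(s)\}.$$
For $n\in I$, the $n$-th *tent* and its marked point are
$$T_n=\{s+iy\in\Sigma:\log A_n<s<\log B_n,\ y>\pi/2\},\qquad\sigma_n=\tfrac12\log(A_nB_n)+i\sqrt{\Lambda_n}\in T_n.$$
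Define a homeomorphism $\Psi:\overline\Sigma\to\overline{\mathbb H}\setminus\{0\}$ by
$$\Psi(s+iy)=\exp\Big(U(s)+\frac{i\pi y}{H(s)}\Big),\qquad U(s)=\pi\int_0^s\frac{dr}{H(r)}.$$
The derivative of $\log\Psi$ is $\pi/H$ times a shear with coefficient $-yH'/H\in[-1,1]$. Hence $\Psi$ is $3$-quasiconformal. The sum of the $\Lambda_n$ with $\log A_n\le s$ is $O(\sqrt s)$, so
$$H(s)\le C\sqrt{1+s},\qquad0\le2s-U(s)\le C\sqrt s\qquad(s\ge0).\tag{3.2}$$

Let $S=\{x+it:x>0,\ 0<t<1\}$. Fix a locally bi-Lipschitz quasiconformal homeomorphism $M:\overline S\to\overline{\mathbb H}$ such that

- $M(\zeta)=e^{\pi\zeta}$ for $x\ge1$ and on the two horizontal sides;
- $M(it)=1-2t$ for $0\le t\le1$.

To obtain $M$ on the unit square, extend these boundary values radially from an interior point, onto the upper half-disc of radius $e^\pi$.

**Theorem 3.1.** *There is an absolute constant $K$ such that, if $n_0$ is large, every $\mathbf w\in W$ determines a real entire function $f$ and a normalized $K$-quasiconformal map $\phi$ with the properties below. We write*
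$$\Phi=\phi\circ\Psi,\qquad D_n=\Phi(T_n),\qquad z_n=\Phi(\sigma_n).$$

**(a)** *The function $f$ has order $1/2$. The interval $[p-1,n_0+2]$ contains $S(f)$, the set $f((-\infty,0])$, and the images of all vertices.*

**(b)** *There is a real branch $\gamma$ of $f^{-1}$ on $\mathbb C\setminus(-\infty,p-1]$ that maps $[p+1,\infty)$ onto $[0,\infty)$, and*
$$\gamma(w)=\Phi\big(\log M^{-1}(w-p)\big)\qquad(w\in\mathbb H).$$

**(c)** *The faces in $\mathbb H$ are the principal face $\gamma(\mathbb H)$, distinct faces $L_n\supset D_n$ for $n\in I$, and faces with two or three edges. Only the principal face has an edge meeting $(0,\infty)$.*

**(d)** *We have $f(z_n)=w_n$ and $f(D_n)=\{w\in\mathbb H:|w-c_n|<r_n\}$, where $c_n\in\mathbb R$ and $r_n\le B_n^2\operatorname{Im}w_n\le1/B_n$. Apart from three edges, the edges of $L_n$ are non-real and are mapped onto intervals of length at least $r_nB_n^{-3}$. The closures of these intervals fill a subinterval $J_n$ of $[c_n-r_n,c_n+r_n]$.*

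**(e)** *The map $\phi$ depends continuously on $\mathbf w$, for the product topology on $W$ and locally uniform convergence.*

### 3.2. Proof of Theorem 3.1

We construct a quasiregular map $G$ on $\overline\Sigma$ with real boundary values. On the strip $0\le y\le\pi/2$ we write $G(\sigma)=G_0(\zeta)$, where $\zeta=e^\sigma=x+it$ ranges over the first quadrant.

**The tents.** Fix $n\in I$ and drop the subscript from $A$, $B$ and $\Lambda$. Let $P:\overline{T_n}\to\overline{\mathbb D}$ be a similarity onto a fixed triangle, followed by a fixed orientation-preserving bi-Lipschitz homeomorphism. The *mouth* of the tent is the segment
$$\{\log t+i\pi/2:B-1\le t\le B\}.$$
Its image under $P$ is an arc of length $\eta\asymp1/(B\Lambda)$, with midpoint $\xi_0$.

Let $\mu$ be the automorphism of $\mathbb D$ that takes this arc to the upper semicircle and $\xi_0$ to $i$. Then
$$|\mu'(\xi)|\asymp\frac{\eta}{(\eta+|\xi-\xi_0|)^2}\qquad(\xi\in\overline{\mathbb D}).$$
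Let $Q:\overline{\mathbb D}\to\overline{\mathbb D\cap\mathbb H}$ be a fixed bi-Lipschitz homeomorphism equal to the identity on the upper semicircle, and put $h_n=Q\circ\mu\circ P$.

The function $t\mapsto h_n(\log t+i\pi/2)$ is real and increasing on $[A,B-1]$. On $[B-1,B]$ it traverses the semicircle from $1$ to $-1$. Almost everywhere on $[A,B]$, its speed is comparable to
$$\vartheta(t)=\frac{B}{t\,(1+B\log(B/t))^2}.$$
Since $t(1+B\log(B/t))\ge t(1+B-t)\ge B$, we have
$$|(\log\vartheta)'|\le3,\qquad\vartheta(B)=1,\qquad\vartheta\ge(1+B\Lambda)^{-2}.\tag{3.3}$$
The point $P(\sigma_n)$ is at distance $\asymp\Lambda^{-1/2}$ from $\partial\mathbb D$, and $|\mu'|\ge c\eta$. Hence $\operatorname{Im}h_n(\sigma_n)\ge c\eta\Lambda^{-1/2}\ge B^{-2}$.

On $\overline{T_n}$ define $G=c_n+r_nh_n$, where $c_n\in\mathbb R$ and $r_n>0$ are determined by $G(\sigma_n)=w_n$. Then
$$e^{-\sqrt A}\le\operatorname{Im}w_n\le r_n\le B^2\operatorname{Im}w_n\le1/B.$$

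**The values on the imaginary axis.** We next define real numbers $v_j=G_0(ij)$ for all integers $j\ge0$. They are already defined for $A\le j\le B$, with $v_{B-1}=c_n+r_n$ and $v_B=c_n-r_n$. By (3.3),
$$v_{j+1}-v_j\ge r_nB^{-3}\qquad(A\le j\le B-2).$$
The remaining values have the form $v_j=\kappa_j+(-1)^j\varrho_j$.

- Put $\varrho^*=v_{A+1}-v_A$ and $\kappa^*=v_A-\varrho^*$. For $A/2\le j\le3A/4$, keep $\varrho_j=1$ and let $\kappa_j$ pass from $p$ to $\kappa^*$ in arithmetic progression. For $3A/4\le j\le A$, keep $\kappa_j=\kappa^*$ and let $\varrho_j$ pass from $1$ to $\varrho^*$ in geometric progression. This agrees with the value $v_A$, because $A$ is even.
- Start with $(\kappa_{B+1},\varrho_{B+1})=(c_n,r_n)$. In $A/4$ steps, increase $\varrho_j$ geometrically to $1$. In $A/4$ further steps, move $\kappa_j$ arithmetically to $p$. Since $B$ is odd, $v_{B+1}=c_n+r_n$.
- For the indices not treated for any $n\in I$, put $v_j=p+(-1)^j$.

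The arithmetic steps have size at most $4(n_0+1)/A\le1$. The geometric ratios lie in $[1/2,2]$, because $\log(1/\varrho^*)$ and $\log(1/r_n)$ are at most $\sqrt A+3\log B$. Together with (3.3), this shows that the numbers $\delta_j=(v_j-v_{j+1})/2$ satisfy
$$p-1\le v_j\le n_0+2,\qquad0<|\delta_j|\le2,\qquad|\delta_{j+1}|\asymp|\delta_j|.\tag{3.4}$$
They depend continuously on $\mathbf w$, and their signs do not depend on $\mathbf w$.

Where $G_0(it)$ is not yet defined, interpolate linearly between consecutive integers. Unless $j=B_n-1$ for some $n\in I$, the function $G_0(it)$ is real and monotone on $[j,j+1]$, with speed comparable to $|\delta_j|$.

**The half-strips.** We extend $G_0$ to each $\overline S+ij$ in such a way that
$$G_0(x+ij)=v_j+\delta_j(e^{\pi x}-1)\qquad(x\ge0,\ j\ge0).\tag{3.5}$$

If $j=B_n-1$ with $n\in I$, put
$$G_0(x+it)=c_n+(G_0(it)-c_n)e^{\pi x}\qquad(j\le t\le j+1).$$
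This agrees with (3.5). It is uniformly quasiconformal, since $G_0(it)=c_n+r_ne^{i\alpha(t)}$ with $\alpha'\asymp1$.

For every other $j$, define $\chi_j:\mathbb R\to\mathbb R$ by
$$\chi_j(\xi)=\begin{cases}\xi+1,&\xi\ge1,\\ \big(G_0(ij+it)-v_{j+1}\big)/\delta_j,&\xi=1-2t,\ 0\le t\le1,\\ |\delta_{j+1}/\delta_j|\,(\xi+1),&\xi\le-1.\end{cases}$$
This map is increasing and uniformly bi-Lipschitz. Extend it to $\overline{\mathbb H}$ by $\chi_j(\xi+i\xi')=\chi_j(\xi)+i\xi'$. Let $Z_j(z)=z$ if $\delta_j\delta_{j+1}<0$, and let $Z_j(z)=z^2/|z|$ otherwise. The latter map is $2$-quasiregular and equals $|z|$ on $\mathbb R$. Put
$$G_0(\zeta+ij)=v_{j+1}+\delta_j\,Z_j\big(\chi_j(M(\zeta))\big)\qquad(\zeta\in\overline S).$$
This agrees with (3.5) on both horizontal sides, and with the values already given on the vertical side.

If $v_k=p+(-1)^k$ for $k=j,j+1,j+2$, the formula reduces to $G_0(\zeta+ij)=p+(-1)^jM(\zeta)$. This is holomorphic for $x>1$.

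**The entire function.** The map $G$ is locally Lipschitz, is real on $\partial\Sigma$, and has dilatation bounded by an absolute constant. Extend $G\circ\Psi^{-1}$ by reflection, with the value $p+1$ at $0$. The result is a $K$-quasiregular map $\widetilde G$ of $\mathbb C$, with $K$ absolute. Write $\widetilde G=f\circ\phi$, so that $f\circ\Phi=G$. By the formulas above, the Beltrami coefficient at almost every point depends continuously on $\mathbf w$. This proves (e).

**Faces and singular values.** As vertices we take the points $\Phi(\log(ij))$, $j\ge1$, and their conjugates. The faces in $\mathbb H$ arise in three ways.

- A half-strip with $Z_j(z)=z$ gives one face with at most three edges. For $j=0$ this is the principal face, and Schwarz reflection gives (b).
- A half-strip with $Z_j(z)=z^2/|z|$ gives two faces, one with three edges and one with two. They are separated by the curve on which $\chi_j\circ M$ is purely imaginary, which starts at the corner $i(j+1)$.
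- The tent $T_n$, its open mouth and the half-strip $S+i(B_n-1)$ together give $L_n$. Its edges come from the roof of the tent, the two horizontal rays, and the segments $(ij,i(j+1))$ with $A_n\le j\le B_n-2$.

The closure of each face is mapped homeomorphically onto a closed half-plane. Away from the vertices, $f^{-1}(\mathbb R)$ is locally a simple arc, so every critical point is a vertex. This proves (c) and (d).

Each face has exactly one boundary arc mapped onto $(n_0+2,\infty)$, and this arc contains no vertex. Thus each component of $f^{-1}(\mathbb C\setminus(-\infty,n_0+2])$ consists of two faces and one such arc, and $f$ maps it bijectively onto the slit plane. The same holds for $\mathbb C\setminus[p-1,\infty)$. Hence $S(f)\subset[p-1,n_0+2]$. The negative real axis corresponds to the upper boundary of $\Sigma$, where $G$ takes values in this interval.

**The order.** By (3.4), $|G_0(\zeta)|\le n_0+Ce^{\pi x}$. With (3.2) this gives $\log|\widetilde G(z)|\le|z|^{1/2+o(1)}$.

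The map $\widetilde G$ is holomorphic outside the images, and their reflections, of three kinds of sets:

- the part of $\Sigma$ over $[\log A_n,\log B_n]$, for $n\in I$;
- the half-strips $A_n/4\le t\le2B_n$ of the quadrant, for $n\in I$;
- the part $x\le1$ of the quadrant.

Outside the first kind, $\log\Psi$ is locally $2\sigma$ plus a constant. Measure area in $|z|>1$ by $dA/|z|^2$. Each set of the first two kinds contributes $O(\Lambda_n)$, and the third contributes a finite amount. So the support of the dilatation has area $O(\sqrt{\log r})$ in the annulus $1<|z|<r$.

Apply the length-area inequality with the metric $|dz|/(|z|\log r)$ to the curves joining the two boundary circles of this annulus. It shows that the image of the annulus under $\phi$ has modulus at least $(1-o(1))\log r/(2\pi)$. By Lemma 2.1(a), $\min_{|z|=r}|\phi(z)|\ge r^{1-o(1)}$. Hence $f$ has order at most $1/2$. As $f$ is non-constant and bounded on a ray, the Phragmén–Lindelöf principle gives equality. This completes (a). ∎

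### 3.3. Choice of the parameters

If $\operatorname{Re}w>p-1$, then $|w-p|\le|w|$. Theorem 3.1(b), (3.2) and Lemma 2.1(a) give $|\gamma(w)|\le C(2+\log|w|)^{2K}$, with $C$ absolute. We now fix $p$ so large that
$$|\gamma(w)|\le|w|/2\qquad(\operatorname{Re}w>p-1).\tag{3.6}$$
Then (2.1) holds for every $\mathbf w\in W$. The next three lemmas also hold for every $\mathbf w\in W$.

**Lemma 3.2.** *Let $n\in I$.*

**(a)** *For $z,z'\in D_n$ we have $\nu(z)=\lambda_n+O(1)$, $\ \log(1/\arg z)\le C\lambda_n$, and $|\log z-\log z'|\le C\lambda_n$.*

**(b)** *We have $\arg z_n\le e^{-c\lambda_n}$ and $\log E(z_n)\le e^{-c\lambda_n}$.*

*Proof.* On $T_n$ we have $\log|\Psi|\asymp\log A_n$ and $\arg\Psi\ge c/\Lambda_n$. Moreover,
$$U(\log B_n)-U(\log A_n)=2\pi\log(1+\Lambda_n/\pi),\qquad\arg\Psi(\sigma_n)\le2\pi\Lambda_n^{-1/2}.$$
Lemma 2.1 and (3.1) give (a) and the first part of (b).

Since $\Sigma$ is simply connected, $\rho_\Sigma(s+iy)\ge1/(2y)$. A path in $\Sigma$ from $\sigma_n$ that leaves $T_n$ must descend to height $\pi/2$. Its length is therefore at least $\frac12\log(2\sqrt{\Lambda_n}/\pi)$. By Lemma 2.1(c), the face $L_n$ contains a hyperbolic disc of $\mathbb H$ about $z_n$ of radius $\varrho\ge c\lambda_n$. Hence $E(z_n)\le\coth(\varrho/2)$, which gives the last estimate. ∎

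**Lemma 3.3.** *There is a constant $R_0$ such that, for $|w|\ge R_0$ and $0<\arg w\le\pi/6$:*

**(a)** $\log|\gamma(w)|\asymp\nu(w)$;

**(b)** $\log\big(\arg w/\arg\gamma(w)\big)\asymp\nu(w)$;

**(c)** $|w\gamma'(w)/\gamma(w)|\le e^{-c\nu(w)}$, *and hence* $|w\gamma'(w)|\le(\log|w|)^C$;

**(d)** $\log E(\gamma(w))\le C\arg w$.

*Proof.* For large $w\in\mathbb H$ we have $\gamma(w)=\Phi(\log\zeta)$, where $\zeta=\pi^{-1}\log(w-p)$. Since $\log|\zeta|=\nu(w)+O(1)$, part (a) follows from (3.2) and Lemma 2.1(a).

For $w=ir$ we have $\arg\zeta\asymp1/\log r$. By (3.2) and Lemma 2.1(b), it follows that $\log(1/\arg\gamma(ir))\asymp\nu(r)$. The function $\arg\gamma$ is positive, bounded and harmonic in $\mathbb H$, and it vanishes on $(p+1,\infty)$. If $\xi\le p+1$, $\operatorname{Re}w\ge0$ and $|w|$ is large, then $|w-\xi|\asymp|w|+|\xi|$. Poisson's formula therefore gives
$$\arg\gamma(w)\asymp\arg w\cdot\arg\gamma(i|w|),$$
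which proves (b).

The Schwarz–Pick lemma for $\log\gamma:\mathbb H\to\mathbb H$ gives $|\gamma'/\gamma|\le\arg\gamma/\operatorname{Im}w$. So (c) follows from (b) and (a).

Finally, write $w=x+iy$. The branch $\gamma$ is univalent on the disc of radius $3x/4$ about $x$, and $y\le3x/5$. Koebe's distortion theorem gives $|\gamma'|\le e^{Cy/x}|\gamma'(w)|$ on the segment $[x,w]$. As $\gamma(x)$ is real,
$$E(\gamma(w))=\frac{\operatorname{Im}\gamma(w)}{y|\gamma'(w)|}\le e^{Cy/x}.\qquad∎$$

Fix $R>2(p+d+R_0)$, large in terms of $d$, and put
$$V=\{z:|z|\ge R,\ 0<\arg z\le\pi/8\}.$$
By Lemma 3.3 we may choose $R$ so that $|\gamma'|\le1/(8d)$ on the convex hull of $V-[0,d]$, and so that this hull lies in the region of that lemma. We may also arrange that, for $z\in V$, $a\in\mathcal A$ and $z'=\gamma(z-a)$,
$$\begin{gathered}|\nu(z')-\log\nu(z)|\le C_1,\qquad\nu(z')\le\tfrac12\nu(z),\qquad\arg z'\le\tfrac12\arg z,\\ \log(\arg z/\arg z')\asymp\nu(z),\qquad\log E(z')\le C\arg z,\end{gathered}\tag{3.7}$$
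where $C_1\ge1$ is a constant.

A *pull-back from $D_m$* is a sequence with $z^{(0)}\in D_m\cap V$ and $z^{(j+1)}=\gamma(z^{(j)}-a_j)$, for arbitrary letters $a_j$. The next lemma shows that the arguments along a pull-back determine the index $m$.

**Lemma 3.4.** *There are a constant $R'$ and positive integers $k_m\to\infty$, independent of $I$ and $\mathbf w$, such that every pull-back from $D_m$ has the following properties.*

**(a)** *If $k\ge1$ and $z^{(0)},\dots,z^{(k-1)}\in V$, then*
$$\log\frac1{\arg z^{(k)}}\asymp\lambda_m,\qquad\sum_{j=1}^k\log E(z^{(j)})\le C\arg z^{(0)}.$$

**(b)** *The points $z^{(0)},\dots,z^{(k_m)}$ lie in $V$, and $4R\le|z^{(k_m)}|\le R'$.*

*Proof.* (a) By (3.7) and Lemma 3.2(a),
$$\log\frac{\arg z^{(0)}}{\arg z^{(k)}}\asymp\sum_{j<k}\nu(z^{(j)})\asymp\lambda_m,\qquad0\le\log\frac1{\arg z^{(0)}}\le C\lambda_m.$$
This gives the first estimate. The second follows from (3.7), because the arguments decrease geometrically.

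(b) Fix $\tau\ge4C_1$ with $\tau-2C_1\ge\nu(4R)$. Enlarging $C_1$ beforehand, we may assume that $|\nu-\lambda_m|\le2C_1$ on $D_m$. Put $t_0=\lambda_m$ and $t_{j+1}=\log t_j$, and let $k_m$ be the last index with $t_{k_m}\ge\tau$. Then $t_{k_m}<e^\tau$ and $k_m\to\infty$.

If $t_j\ge\tau$ and $|\nu(z^{(j)})-t_j|\le2C_1$, then $|z^{(j)}|\ge4R$ and $|\log\nu(z^{(j)})-t_{j+1}|\le\log2$. Induction using (3.7) shows that $z^{(j)}\in V$ and $|\nu(z^{(j)})-t_j|\le2C_1$ for all $j\le k_m$. Take $R'=\exp\exp(e^\tau+2C_1)$. ∎

A *chain* is a sequence $n_1<n_2<\dots$ with $n_{i+1}=n_i^+$, where $n_1\ge n_0$ is not a factorial. There are infinitely many chains, and they are pairwise disjoint. Select any collection of chains, label each one with a word, and let $I$ be their union. For a chain with label $\mathbf v$, write
$$(b_k)_{k\ge0}=\mathbf v^\infty,\qquad\ell_1=0,\qquad\ell_{i+1}=\ell_i+1+k_{n_{i+1}}.$$

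**Lemma 3.5.** *There is $\mathbf w\in W$ such that, for every selected chain, the $\mathbf v^\infty$-orbit $(y_k)$ of $z_{n_1}$ has the following properties.*

**(a)** *We have $y_{\ell_i}=z_{n_i}$ for all $i$, and all other $y_k$ lie in $V\cap\gamma(\mathbb H)$.*

**(b)** *For all $i$, $\ \sum_{k>\ell_i}\log E(y_k)\le\exp(-c\lambda_{n_{i+1}})$.*

*Moreover, for every $n\in I$,*
$$2R\le\operatorname{Re}w_n\le|w_n|\le R',\qquad\log(1/\operatorname{Im}w_n)\asymp\lambda_{n^+}.\tag{3.8}$$

*Proof.* Let $\mathbf w\in W$. For each chain put $y_{\ell_i}=z_{n_i}$, and define backwards
$$y_k=\gamma(y_{k+1}-b_k)\qquad(\ell_i<k<\ell_{i+1}).$$
Set $\Theta(\mathbf w)_{n_i}=y_{\ell_i+1}-b_{\ell_i}$.

By Lemmas 3.2 and 3.4, the numbers $\Theta(\mathbf w)_n$ satisfy the bounds (3.8). By (3.1), they lie in $W_n$ when $n_0$ is large. Each coordinate of $\Theta$ is continuous, by Theorem 3.1(b) and (e).

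Thus $\Theta$ is a continuous self-map of the compact convex subset $W$ of the locally convex space $\mathbb C^I$. The Schauder–Tychonoff theorem gives a fixed point. For this parameter,
$$f(y_{\ell_i})+b_{\ell_i}=w_{n_i}+b_{\ell_i}=y_{\ell_i+1},$$
so $(y_k)$ is an orbit and (a) holds. By Lemmas 3.2(b) and 3.4(a), the sum in (b) is at most $C\sum_{j>i}\exp(-c\lambda_{n_j})$. This gives (b) with a smaller $c$. ∎

From now on $f$ is the function given by Lemma 3.5. For a word $\mathbf u$, we call the points $y_k$ and $\overline{y_k}$ of a selected chain *$\mathbf u$-marked* if $(b_{k+j})_{j\ge0}=\mathbf u^\infty$.

**Corollary 3.6.** *Every $\mathbf u$-marked point lies in an oscillating wandering domain of $f_{\mathbf u}$. Two such points determine the same grand orbit if and only if they come from the same chain, lie in the same half-plane, and have indices congruent modulo $|\mathbf u|$.*

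*Proof.* The $\mathbf u^\infty$-orbit of a marked point is stable, so the point lies in $\mathcal F(f_{\mathbf u})$. The orbit $(y_k)$ visits each face $L_{n_i}$ exactly once and otherwise stays in the principal face. Hence marked points that differ in chain, half-plane or index have different sequences of faces. By Lemma 2.2(b), they lie in different Fatou components.

Since $f_{\mathbf u}(y_k)=y_{k+|\mathbf u|}$ for marked $y_k$, these components wander and the grand orbits are as stated. Finally, $y_{\ell_i}\to\infty$ while $y_{\ell_i+1}$ stays bounded. Hence the $f_{\mathbf u}$-orbit of a marked point is unbounded and has a bounded subsequence. ∎

## 4. Proof of Theorem A

It remains to show that there are no further Fatou components. The lemmas of this section hold for every $d$ and every labelling, and we use them again in Section 5.

Fix a word $\mathbf u$ and a point $x_0\in\mathcal F(f_{\mathbf u})$. Write $(a_k)=\mathbf u^\infty$, and let $(x_k)$ be the corresponding orbit of $x_0$.

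**Lemma 4.1.** *After replacing $x_0$ by $\overline{x_0}$ if necessary, for all large $k$ we have $0<\arg x_k<\pi/8$, and one of the following holds:*

**(i)** *$x_k\in\gamma(\mathbb H)$ and $|x_{k+1}|\ge2|x_k|$;*

**(ii)** *$x_k\in D_n$ for some $n\in I$, and $\operatorname{dist}_{\mathbb H}(f(x_k),w_n)\le C\log B_n$.*

*Proof.* By Lemma 2.2(b), $E(x_k)\to1$. By Lemma 2.3, for large $k$ every non-real edge of the face of $x_k$ has harmonic measure less than $1/8$ from $x_k$.

Every face has an edge whose image contains $(-\infty,p-1)$. This edge is non-real, since $f\ge p-1$ on $\mathbb R$. Hence
$$|\arg(f(x_k)-p+1)|<\pi/8,$$
so $\operatorname{Re}f(x_k)>p-1$ and $|\arg x_{k+1}|<\pi/8$.

Now take a large $k$ with $x_k\in\mathbb H$, conjugating if necessary. If $x_k$ is in the principal face, then (3.6) gives (i).

Otherwise, all real edges of the face of $x_k$ lie in $(-\infty,0]$. By comparison with $\mathbb H$, their harmonic measure is at most $(\arg x_k)/\pi<1/8$. Thus every edge has harmonic measure less than $1/8$, and the face has more than three edges. It is therefore some $L_n$.

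By Theorem 3.1(d), the interval $J_n$ has harmonic measure greater than $5/8$ from $w=f(x_k)$. So $w$ lies in the half-disc with diameter $J_n$, and $x_k\in D_n$.

The point $\operatorname{Re}w$ lies in the closure of the image of an edge, which is an interval of length at least $r_nB_n^{-3}$. If $\operatorname{Im}w\le r_nB_n^{-3}/2$, this interval would have harmonic measure at least $1/4$ from $w$. Hence $\operatorname{Im}w>r_nB_n^{-3}/2$. Since also $\operatorname{Im}w_n\ge r_nB_n^{-2}$ and $|w-w_n|\le2r_n$, we obtain (ii).

In both cases $x_{k+1}\in\mathbb H$, so the argument applies at all later times. ∎

We make the replacement in Lemma 4.1 and consider only times to which that lemma applies. A time at which (ii) holds is called a *visit* to $D_n$.

**Lemma 4.2.** *There are infinitely many visits. The visit that follows a visit to $D_n$ is a visit to $D_{n^+}$, and the orbit lies in $V$ between them.*

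*Proof.* If there were only finitely many visits, then $x_k\to\infty$ by (i). This contradicts [EL92, Theorem 1].

Let $k<k'$ be consecutive visits, to $D_n$ and $D_m$. Since $|f(x_k)-w_n|\le2/B_n$, (3.8) gives
$$R\le|x_{k+1}|\le R'+d.$$
As $n_0$ is large, $x_{k+1}$ lies in none of the sets $D_j$. So $k'\ge k+2$. By (i), the points $x_{k'},x_{k'-1},\dots,x_{k+1}$ lie in $V$ and form a pull-back from $D_m$. Lemma 3.4(a) yields
$$\log(1/\operatorname{Im}x_{k+1})\asymp\lambda_m.$$
On the other hand, (ii), (3.8) and (3.1) yield
$$\log(1/\operatorname{Im}x_{k+1})=\log(1/\operatorname{Im}w_n)+O(\log B_n)\asymp\lambda_{n^+}.$$
The implied constants do not depend on $n_0$, and $\lambda_{j+1}/\lambda_j\to\infty$. For large $n_0$ this forces $m=n^+$. ∎

Thus the visits eventually run through one selected chain $(n_i)$. Let $\mathbf v$, $(b_k)$, $(\ell_i)$ and $(y_k)$ be the data of this chain.

**Lemma 4.3.** *Suppose that $k$ is a visit to $D_{n_i}$ and that $a_{k+j}=b_{\ell_i+j}$ for all $j\ge0$. Then some iterate of $x_0$ under $f_{\mathbf u}$ lies in the Fatou component of a $\mathbf u$-marked point.*

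*Proof.* Write $n=n_i$. By Lemmas 3.5(b) and 2.2(a), there is a hyperbolic disc $Y$ about $y_{\ell_i+1}$, of radius $c\lambda_{n^+}$, whose images along the sequence $(a_{k+j})_{j\ge1}$ all avoid $\mathbb R$. Since $a_k=b_{\ell_i}$,
$$\operatorname{dist}_{\mathbb H}(x_{k+1},y_{\ell_i+1})=\operatorname{dist}_{\mathbb H}(f(x_k),w_n)\le C\log B_n.$$
By (3.1), $x_{k+1}\in Y$.

Choose $j\ge1$ such that $|\mathbf u|$ divides $k+j$. The image of $Y$ after $j-1$ steps is a domain on which all iterates of $f_{\mathbf u}$ omit $\mathbb R$. It therefore lies in one Fatou component. It contains both $x_{k+j}$ and the marked point $y_{\ell_i+j}$. ∎

*Proof of Theorem A.* Take $d=1$ and select $q$ chains, each labelled with the one-letter word $0$. The order, the singular set and the behaviour on $\mathbb R$ are given by Theorem 3.1(a) and (2.1). Corollary 3.6 gives $2q$ grand orbits of oscillating wandering domains. Since there is only one letter, the hypothesis of Lemma 4.3 always holds. So there are no other Fatou components. ∎

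## 5. Proof of Theorem B

We keep the notation of Section 4. We must show that an orbit can follow a chain only if it uses the letters prescribed by the label. The first step is that all pull-backs from $D_m$ come close together, whatever letters they use.

**Lemma 5.1.** *Let $m\in I$ be large. If two pull-backs $(z^{(j)})$ and $(\tilde z^{(j)})$ from $D_m$ lie in $V$ for $0\le j\le l$, then*
$$|z^{(j)}-\tilde z^{(j)}|\le1/4\qquad(2\le j\le l).$$

*Proof.* By Lemma 3.2(a), the logarithms of $z^{(0)}$ and $\tilde z^{(0)}$ differ by at most $C\lambda_m$. This remains true after letters are subtracted from the two points. Integrating the first estimate of Lemma 3.3(c) along a segment in logarithmic coordinates gives
$$|\log z^{(1)}-\log\tilde z^{(1)}|\le C\lambda_me^{-c\lambda_m}.$$

By Lemma 3.3(a), both $\log|z^{(1)}|$ and $\log|\tilde z^{(1)}|$ are comparable to $\lambda_m$. Subtracting letters therefore changes the logarithms of these points by $O(e^{-c\lambda_m})$. Integrating the second estimate of Lemma 3.3(c) gives
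$$|z^{(2)}-\tilde z^{(2)}|\le C\lambda_m^Ce^{-c\lambda_m}\le1/4.$$
The remaining cases follow by induction, since $|\gamma'|\le1/(8d)$ on the convex hull of $V-[0,d]$ and $(1/4+d)/(8d)\le1/4$. ∎

**Lemma 5.2.** *If $k$ is a sufficiently late visit, say to $D_{n_i}$, then $a_{k+j}=b_{\ell_i+j}$ for all $j\ge0$.*

*Proof.* Write $n=n_i$, $m=n^+$ and $\ell=\ell_i$. Let $k+1+l$ be the next visit, which is to $D_m$. The sequences
$$x_{k+1+l},\dots,x_{k+1}\qquad\text{and}\qquad y_{\ell+1+k_m},\dots,y_{\ell+1}$$
are pull-backs from $D_m$ that lie in $V$. For late visits we have $k_m\ge2$. We also have $l\ge2$, because $x_{k+1}$ stays bounded while $D_m$ tends to infinity.

We first show that $l=k_m$. Note that
$$|f(x_k)-f(y_\ell)|\le2/B_n,\qquad\text{so}\qquad|x_{k+1}-y_{\ell+1}|\le d.$$
If $l>k_m$, Lemma 5.1 gives $|x_{k+1+l-k_m}-y_{\ell+1}|\le1/4$. By Lemma 4.1(i),
$$2|x_{k+1}|\le|x_{k+1+l-k_m}|\le|x_{k+1}|+d+\tfrac14,$$
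which contradicts $|x_{k+1}|\ge R$. The case $l<k_m$ is symmetric, since by (3.6) the moduli of the $y_j$ also at least double at each step in the principal face. Hence $l=k_m$, and Lemma 5.1 gives
$$|x_{k+j}-y_{\ell+j}|\le1/4\qquad(1\le j\le k_m-1).\tag{5.1}$$

Put $J=|\mathbf u||\mathbf v|$. The points $x_{k+j}$ and $y_{\ell+j}$ with $1\le j\le J$ lie in a disc that does not depend on the visit. Let $L\ge1$ be a Lipschitz constant for $f$ on this disc. Take the visit so late that $k_m>J$ and $2L^J/B_n<1/2$. We claim that, for $0\le j<J$,
$$|f(x_{k+j})-f(y_{\ell+j})|\le2L^j/B_n\qquad\text{and}\qquad a_{k+j}=b_{\ell+j}.$$
The inequality holds for $j=0$. If it holds for some $j<J$, then (5.1) gives $|a_{k+j}-b_{\ell+j}|<1/4+1/2$, so the two letters are equal. It follows that $|x_{k+j+1}-y_{\ell+j+1}|\le2L^j/B_n$, which gives the inequality for $j+1$. This proves the claim.

Both sequences of letters have period $J$, so they agree for all $j\ge0$. ∎

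*Proof of Theorem B.* A word is *primitive* if it is not a proper power. Choose one representative $\mathbf v$ from each class of primitive words under cyclic permutation, and label $N(\mathbf v)/2$ chains with $\mathbf v$. This uses at most countably many chains. Let $f$ be given by Lemma 3.5. It has order $1/2$ and satisfies (2.1), so (b) and (c) follow from Section 2.2.

Fix a word $\mathbf u$. By Lemmas 4.2, 5.2 and 4.3, every Fatou component of $f_{\mathbf u}$ belongs to the grand orbit of the component of a $\mathbf u$-marked point. It remains to count these grand orbits.

There is exactly one representative $\mathbf v$ such that $\mathbf u^\infty$ is a shift of $\mathbf v^\infty$. The word $\mathbf u$ is the $r$-th power of a cyclic permutation of $\mathbf v$, where $r=|\mathbf u|/|\mathbf v|$. Only chains labelled $\mathbf v$ have $\mathbf u$-marked points. Since $\mathbf v$ is primitive, the marked indices of such a chain form one residue class modulo $|\mathbf v|$, and hence $r$ classes modulo $|\mathbf u|$. By Corollary 3.6 and (1.1), the number of grand orbits is
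$$2\cdot r\cdot\frac{N(\mathbf v)}2=N(\mathbf u),$$
and all of them consist of oscillating wandering domains. This proves (a). ∎

**Remark 5.3.** The identities (1.1) hold for arbitrary transcendental entire functions, which completes the proof of Corollary 1.3.

Bergweiler and Wang [BW98] proved that $z\in\mathcal F(F_1\circ F_2)$ if and only if $F_2(z)\in\mathcal F(F_2\circ F_1)$, and that the component of $z$ wanders if and only if the component of $F_2(z)$ does. Hence $F_1$ and $F_2$ induce mutually inverse bijections between the grand orbits of wandering domains of the two compositions. This is the first identity.

For the second, fix a wandering domain $U$ of a map $F$. If $F^j(U)$ and $F^k(U')$ lie in the same Fatou component, then $j-k$ depends only on $U'$. Its residue modulo $r$ determines the grand orbit of $U'$ under $F^r$, and different residues give different grand orbits. So the grand orbit of $U$ splits into exactly $r$ grand orbits of $F^r$.

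Finally, suppose that $F$ is real and $\mathbb R\subset\mathcal J(F)$. If complex conjugation fixed a grand orbit of wandering domains, some component in it would be periodic or symmetric about $\mathbb R$. Both are impossible. Thus statement (c) of Theorem B forces $N(\mathbf u)$ to be even or infinite.
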